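# Population Level Activity in Random Neural Networks Started from Quenched Gibbs States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the large $N$ dynamics of an asymmetric Gaussian neural network whose initial state is drawn from a Gibbs measure built from its own connectivity. The existing limit theorem requires the partition function to behave like its annealed average. We remove this requirement. For every Hamiltonian that is Lipschitz in the fields, at every temperature, the double empirical measure is approximated by a single-neuron equation whose data are the static law of boundedly many equilibrium replicas. The equation contains a new term, which involves the transposed connectivity. For initial states drawn from a generic Ising spin glass we evaluate the limit in terms of the Parisi measure, with no restriction on replica symmetry breaking. In that case the annealed equation is correct if and only if the Parisi measure is $\delta_0$.

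## 1 Introduction

We study the network

$$dz^j_t=(-z^j_t/\tau+G^j_t)\,dt+\sigma_t\,dW^j_t,\qquad G^j_t=N^{-1/2}\sum_{k=1}^N J^{jk}\lambda(z^k_t),\tag{1}$$

with independent standard Gaussian $J^{jk}$, when the initial state depends on $J$. Our object is the double empirical measure

$$\hat\mu^N=N^{-1}\sum_{j=1}^N\delta_{(z^j_{[0,T]},\,G^j_{[0,T]})}.$$

Such initial states are needed to ask how a network behaves once it has reached a prescribed region of its energy landscape.

For initial states independent of $J$, the limit was predicted by Sompolinsky, Crisanti and Sommers [22]. Rigorous work began with Ben Arous and Guionnet [8]. Recent papers of Arnese and Hu [2] and Touboul [24] address rates of convergence and universality.

Less is known for dependent initial states. Ben Arous and Guionnet [9] treated symmetric dynamics started from equilibrium at high temperature. For spherical spin glasses, following predictions such as [7], Dembo and Subag [14, 15] showed how to replace a Gibbs sample by a conditioning on finitely many critical points when the model is strictly $k$-RSB. They derived the limiting Langevin dynamics in the replica symmetric and 1-RSB phases [16].

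For (1), the closest result is that of MacLaurin, Silverstein and Vilanova [17]. They draw $z_0$ uniformly among states for which the empirical law of $(z_0,G_0)$ is near a given measure. They assume that the volume $Z$ of this set satisfies $N^{-1}\log Z\approx N^{-1}\log\mathbb EZ$, and their limit is obtained by conditioning $J$ on $G_0$ alone. This assumption excludes glassy initial states.

Our contributions are as follows.

- We determine the dynamics from any Gibbs measure whose Hamiltonian is Lipschitz in the fields (Theorem 1). Nothing is assumed about the partition function or the overlaps, and the noise may vanish.
- We treat hard constraints of the type in [17] without the annealed assumption (Corollary 3). We also recover the equation of [17] under a one-sided form of that assumption (Proposition 4).
- For generic Ising spin glass initial states we obtain an explicit deterministic limit at all temperatures, including under full replica symmetry breaking. We determine exactly when it agrees with the equation of [17] (Theorem 5).

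Theorem 1 reduces the dynamics to an equilibrium problem, which we solve only in the Ising example. Our limits hold in probability or in law, whereas [17] asserts almost sure convergence. We also require $\lambda''$ and the mean square of $z_0$ to be bounded.

The proof uses Gaussian conditioning [6, 12], perturbed queries [10], and a Gaussian coupling of the kind in [20]. Randomizing the number of replicas is inspired by the pinning lemma [18], and the operator form of the limit is in the spirit of [25]. The new step is Proposition 8: after conditioning on enough replicas, the rest of $J$ acts on the trajectory as a fresh Gaussian matrix, even though its law is not Gaussian.

*Notation.* Put $A=N^{-1/2}J$. Its operator norm satisfies $\mathbb P(\|A\|\le3)\to1$ and has moments bounded in $N$. For an array $y$ with $N$ rows, $|y|^2$ is $N^{-1}$ times the sum of its squared entries, and $\langle\cdot,\cdot\rangle$ is the corresponding inner product on $\mathbb R^N$. The span of a family of arrays is the span of their columns. $P_S$ is the orthogonal projection onto $S$, and $P_S^\perp=1-P_S$. The distance $d_W$ is the 1-Wasserstein distance for the supremum norm over times and components.

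## 2 Outline of Model and Main Results

As in [17], we run $M$ copies with the same connectivity and independent noises. Thus $z_t\in\mathbb R^{N\times M}$ and

$$dz_t=(-z_t/\tau+G_t)\,dt+\sigma_t\,dW_t,\qquad G_t=A\lambda(z_t).\tag{2}$$

Here $\lambda\in C^2(\mathbb R)$ acts entrywise, $\lambda'$ and $\lambda''$ are bounded, and $\sigma$ is continuous and deterministic.

### 2.1 Assumptions on the Initial Conditions

Let

$$\pi_A(dx)=Z(A)^{-1}\exp H\big(x,A\lambda(x)\big)\,\nu(dx).$$

We call $(\nu,H)$ an *$L$-ensemble* if:

- $\nu$ is a finite measure on $\{x\in\mathbb R^{N\times M}:|x|\le L\}$;
- $H$ is measurable, $H(x,\cdot)$ is $C^1$, and $|\nabla_gH(x,g)|\le L$;
- $0<Z(0)<\infty$.

For example, $H=\sum_jU(x^j,g^j)$ qualifies for some $L$ if $U$ is $C^1$ with bounded $\nabla_gU$. The pair $(\nu,H)$ may be random, provided it is independent of $A$.

Given $A$, draw independent *replicas* $x^1,x^2,\dots$ from $\pi_A$, and set $z_0=x^1$. Put

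$$s^l=\lambda(x^l),\qquad g^l=As^l,\qquad u^l=\nabla_gH(x^l,g^l),\qquad v^l=A^{\mathsf T}u^l.$$

The *static law* $\kappa^N_n\in\mathcal P(\mathbb R^{4Mn})$ is the empirical law of the $N$ rows of $(x^l,g^l,u^l,v^l)_{l\le n}$. It involves no dynamics. We write $\kappa^N$ for $n=\infty$.

### 2.2 The Limiting Equation

A *static structure* consists of a probability space with separable $L^2$, a square integrable $\mathbb R^M$-valued variable $z_0$, closed subspaces $S,V\subset L^2$, and bounded operators $\mathcal A:S\to L^2$ and $\mathcal B:V\to L^2$. Adjoin independent randomness, including an $M$-dimensional Brownian motion $W$. Let $\Pi$ be the projection onto $S$, and put

$$\mathcal D=\mathcal A\Pi+\mathcal B^*(1-\Pi).$$

The limiting equation is

$$dz_t=(-z_t/\tau+G_t)\,dt+\sigma_t\,dW_t,\qquad G_t=\mathcal D\lambda(z_t)+\Gamma_t.\tag{3}$$

Here $\Gamma$ is a centered Gaussian process, independent of $W$ and of the static variables, with

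$$\mathbb E[\Gamma_t\Gamma_{t'}^{\mathsf T}]=\mathbb E\big[(1-\Pi)\lambda(z_t)\,\big((1-\Pi)\lambda(z_{t'})\big)^{\mathsf T}\big].$$

By Lemma 6, the law of $(z,G)$ exists and is unique.

A law $\kappa$ of $(x^l,g^l,u^l,v^l)_l$ defines a structure by

$$z_0=x^1,\quad S=\overline{\rm span}(s^l),\quad V=\overline{\rm span}(u^l),\quad \mathcal As^l=g^l,\quad\mathcal Bu^l=v^l,$$

provided these maps are bounded. For $\kappa^N_n$ their norms are at most $\|A\|$. We write $\xi[\kappa]$ for the resulting law of $(z,G)$. For finitely many replicas, stack the variables into vectors $s,g,u,v$. Then, with pseudo-inverses,

$$\mathcal Df=g^{\mathsf T}\,\mathbb E[ss^{\mathsf T}]^{+}\,\mathbb E[sf]+u^{\mathsf T}\,\mathbb E[uu^{\mathsf T}]^{+}\,\mathbb E[v(1-\Pi)f].\tag{4}$$

The equation of [17] is the case of one replica and $V=\{0\}$. It depends only on the law $\kappa_0$ of $(z_0,G_0)$, and we write $\xi^{\rm ann}[\kappa_0]$ for its solution. (The displayed conditional covariance and concentration hypothesis in [17] contain misprints. We read both as the surrounding text requires.)

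### 2.3 Main Result

For $m\ge3$, let $\mathfrak n\in\{2,\dots,m\}$ be independent of everything else, with $\mathbb P(\mathfrak n=n)$ proportional to $1/(n\log n)$.

**Theorem 1.** *For every $L$ and $T$,*

$$\lim_{m\to\infty}\ \limsup_{N\to\infty}\ \sup_{L\text{-ensembles}}\ \mathbb E\big[d_W(\hat\mu^N,\xi[\kappa^N_{\mathfrak n}])\wedge1\big]=0 .$$

**Corollary 2.** *Let $\kappa$ be a possibly random law with marginals $\kappa_n$. Suppose that for every $n$, $\kappa^N_n$ converges in law to $\kappa_n$ in the quadratic Wasserstein topology. Suppose also that the matrices $\mathbb E[ss^{\mathsf T}]$ and $\mathbb E[uu^{\mathsf T}]$ of each $\kappa_n$ are almost surely invertible. Then $\hat\mu^N$ converges in law to $\xi[\kappa]$.*

We turn to hard constraints. Let $\nu$ be a probability measure on $\{|x|\le L\}$, for instance normalized Lebesgue measure. Let $\mathfrak d(x,g)$ be the $d_W$ distance from the empirical law of the rows of $(x,g)$ to a fixed $\kappa_0$.

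**Corollary 3.** *Fix $r_0,c,\Lambda>0$, and suppose that $\nu\{\mathfrak d(x,A\lambda(x))\le r_0\}\ge e^{-cN}$ with probability tending to one. Let $\delta$ be an independent uniform variable on $[r_0,2r_0]$, and draw $z_0=x^1$ from $\nu$ conditioned on $\mathfrak d(x,A\lambda(x))\le\delta$. Let $H$ be a mollification in $g$ of $-2\Lambda N(\mathfrak d-\delta)_+$, with uniform error at most $1$, and draw $x^2,x^3,\dots$ from the corresponding $\pi_A$. Then*

$$\limsup_{m\to\infty}\limsup_{N\to\infty}\mathbb E\big[d_W(\hat\mu^N,\xi[\kappa^N_{\mathfrak n}])\wedge1\big]\le\frac{2c}{\Lambda r_0}.$$

The bound is arbitrarily small for large $\Lambda$. In the annealed regime the additional replicas are unnecessary.

**Proposition 4.** *Let $z_0$ have law $Z(A)^{-1}w(x,A\lambda(x))\nu(dx)$, where $w\ge0$ is measurable, $\nu$ is carried by $\{|x|\le L\}$, and $0<\mathbb EZ<\infty$. Suppose that $\mathbb P(Z\ge e^{-\epsilon N}\mathbb EZ)\to1$ for every $\epsilon>0$. Then $d_W(\hat\mu^N,\xi^{\rm ann}[\kappa^N_0])\to0$ in probability, where $\kappa_0^N$ is the empirical law of $(z_0,G_0)$.*

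### 2.4 An Example System: Ising Spin Glass Initial Conditions

Take $M=1$ and $\lambda$ odd with $\lambda(1)\ne0$. Draw $z_0\in\{\pm1\}^N$ from the Gibbs measure with Hamiltonian

$$\beta\,x^{\mathsf T}Ax+\sum_{p\ge3}\beta_pH_{N,p}(x)+h\sum_jx_j .\tag{5}$$

The first term is the Sherrington–Kirkpatrick energy of the network's own couplings. The $H_{N,p}$ are independent standard $p$-spin Hamiltonians, independent of $A$. We assume that $\beta_2:=\beta$ and all $\beta_p$ are positive, with $\sum2^p\beta_p^2<\infty$. The model is then *generic*. The $\beta_p$ with $p\ge3$ may be arbitrarily small.

Let $\theta(q)=\sum_{p\ge2}\beta_p^2q^p$. Let $\mu$ be the Parisi measure [3, 19], and write $\mu(q)=\mu([0,q])$. Let $\Phi$ solve

$$\partial_q\Phi+\tfrac12\theta''(q)\big(\partial_y^2\Phi+\mu(q)(\partial_y\Phi)^2\big)=0,\qquad\Phi(1,y)=\log\cosh y.$$

For independent Brownian motions $B^1,B^2,B^3$, put $m_q=\partial_y\Phi(q,Y_q)$ and

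$$\begin{aligned}da_q&=dB^1_q+\beta\mu(q)m_q\,dq,\qquad db_q=dB^2_q+\beta\mu(q)m_q\,dq,\\ dY_q&=\beta\,(dB^1_q+dB^2_q)+(\theta''(q)-2\beta^2)^{1/2}dB^3_q+\theta''(q)\mu(q)m_q\,dq,\end{aligned}\tag{6}$$

started from $(a_0,b_0,Y_0)=(0,0,h)$. Given these paths, let $x=\pm1$ have mean $m_1=\tanh Y_1$. The process $m$ is a martingale, and so are

$$\bar a_q=a_q+\beta m_q\int_q^1\mu(r)\,dr,\qquad \bar b_q=b_q+\beta m_q\int_q^1\mu(r)\,dr .$$

Define a static structure by $z_0=x$ and

$$S=V=\overline{\rm span}\{x,\ m_q:q\in\operatorname{supp}\mu\},\quad \mathcal Ax=a_1,\quad\mathcal Am_q=\bar a_q,\quad\mathcal Bx=b_1,\quad\mathcal Bm_q=\bar b_q.\tag{7}$$

**Theorem 5.** *(i) The operators in (7) are well defined and bounded. For all $\beta$ and $h$, $\hat\mu^N$ converges in probability to the law $\xi_\mu$ that solves (3) for this structure.*

*(ii) Suppose that $\lambda'(1)\ne0$, and let $\kappa_0$ be the time-zero marginal of $\xi_\mu$. Then $\xi_\mu=\xi^{\rm ann}[\kappa_0]$ if and only if $\mu=\delta_0$.*

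Thus the equation of [17] can be false once the annealed assumption is dropped, even though the empirical law of $(z_0,G_0)$ converges.

## 3 Proof Outline

Conditioning on $n$ replicas and their fields leaves a block of $A$ whose law is Gaussian, tilted by $Z(A)^{-n}$. The force exerted by this tilt is $n\nabla\log Z$. Projecting away the $u^l$ on the left reduces its square by a factor of order $(\log n)/n$. Projecting away the $s^l$ on the right reduces it, along the trajectory, by a factor $\alpha_n$ that is summable by Bessel's inequality. The squared error is therefore of order $\alpha_n\,n\log n$. This is small for most $n$, because $\sum1/(n\log n)$ diverges.

### 3.1 Time Discretization

Both (2) and (3) can be written with $G_t=\mathcal T\lambda(z_t)$, for a bounded operator $\mathcal T$ on an $L^2$ space. For the network we fix $A$ and $z_0$, take $\mathcal T=A$, and use $L^2$ of the noise and a uniformly chosen neuron. For (3), $\mathcal T$ is constructed in Section 4.1.

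Fix $K\in\mathbb N$ and $\eta>0$. Let $\Delta=T/K$, and let $\zeta_0,\dots,\zeta_K$ be independent standard Gaussian arrays. The *Euler scheme* is

$$f_k=\lambda(z_k)+\eta\zeta_k,\qquad G_k=\mathcal Tf_k,\qquad z_{k+1}=z_k+\Delta(G_k-z_k/\tau)+\int_{k\Delta}^{(k+1)\Delta}\sigma_t\,dW_t .$$

If $\xi$ is the path law of a system, $\xi^E$ denotes the law of its $(z_k,G_k)_{k\le K}$. For the network, both are empirical measures.

**Lemma 6.** *Equation (3) has a solution, unique in law. For all $b,\varepsilon>0$ there are $K,\eta$ such that any two systems, of either kind, with $\|\mathcal T\|\le b$ and $\|z_0\|_{L^2}\le L$ satisfy*

$$d_W(\xi,\xi')\le d_W(\xi^E,\xi'^E)+\mathcal E,\qquad \mathbb E\,\mathcal E\le\varepsilon .$$

**Lemma 7.** *(i) For finite $n$, the map $\kappa\mapsto\xi[\kappa]$ is continuous in the quadratic Wasserstein topology at every $\kappa$ for which the two matrices inverted in (4) are nonsingular.*

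*(ii) If $\kappa$ has infinitely many replicas and bounded operators, then $\xi[\kappa_n]\to\xi[\kappa]$.*

### 3.2 The Unexplored Connectivity

Fix $K,\eta,n$. From now on, constants $C$ may depend on $K,\eta,L$ and the data of (2), but not on $n$, $N$ or the ensemble. The symbol $o(1)$ refers to $N\to\infty$ at fixed $n$, uniformly over ensembles.

Let $S,V\subset\mathbb R^N$ be the spans of $(s^l)_{l\le n}$ and $(u^l)_{l\le n}$. Put

$$D=AP_S+P_VAP_S^\perp.$$

This is the operator $\mathcal D$ of $\kappa^N_n$, realized on $\{1,\dots,N\}$.

List the columns of the network's $f_0,\dots,f_K$ in order as $\varphi_1,\dots,\varphi_r$, where $r=M(K+1)$. Each $\varphi_i$ is a function of $z_0$, the noise $\omega=(W,\zeta)$, and $A\varphi_1,\dots,A\varphi_{i-1}$. Gram–Schmidt gives orthonormal $e_j$ with $P_S^\perp\varphi_i=\sum_{j\le i}\rho_{ij}e_j$. Hence

$$A\varphi_i=D\varphi_i+\sum_{j\le i}\rho_{ij}w_j,\qquad w_j=P_V^\perp Ae_j.\tag{8}$$

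Let $S_i=S+\operatorname{span}(\varphi_1,\dots,\varphi_i)$, and define

$$\mathcal G=\{\|A\|\le6,\ \ |\varphi_i|\le C,\ \ \rho_{ii}\ge\eta/2\ \text{ for all }i\}.$$

The noise column added in $\varphi_i$ is independent of $S_{i-1}$ and of the rest of $\varphi_i$, and $S_{i-1}$ has bounded dimension. So $\mathbb P(\mathcal G)\to1$ for a suitable $C$. On $\mathcal G$, both $\rho$ and $\rho^{-1}$ have norm at most $C$.

**Proposition 8.** *There are $\alpha_n\ge0$, depending on $N$ and the ensemble, with $\sum_n\alpha_n\le C$ and the following property. For each $n\ge2$ there are independent standard Gaussian vectors $\gamma_1,\dots,\gamma_r\in\mathbb R^N$, independent of $\omega$ and $(x^l,g^l,u^l,v^l)_{l\le n}$, such that*

$$\sum_i\mathbb E|w_i-\gamma_i|^2\le C\,(\alpha_n\,n\log n+n^{-1})+o(1).$$

The next lemma does not use the law of $A$.

**Lemma 9.** *Let $S,V$ have dimension at most $nM$. Suppose that $z_0,S,V,AP_S,P_VA$ are measurable for a $\sigma$-field $\mathcal S$ independent of $\omega$, and that $\mathbb P(\mathcal G)\to1$. Let $\gamma_i$ be independent standard Gaussian vectors, independent of $(\mathcal S,\omega)$. If $\xi$ solves (3) with $\mathcal A=A|_S$ and $\mathcal B=A^{\mathsf T}|_V$, then*

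$$\mathbb E\big[d_W((\hat\mu^N)^E,\xi^E)\wedge1\big]\le C\Big(\sum_i\mathbb E|w_i-\gamma_i|^2\Big)^{1/2}+o(1).$$

## 4 Proofs

### 4.1 Regularity Estimates

*Proof of Lemma 6.* Extend the static space by $W$, the $\zeta_k$, and independent standard Gaussians $(\chi_i)_{i\ge1}$. Let $I$ be the isometry that sends an orthonormal basis of $L^2$ of the extended space to $(\chi_i)$. Put

$$\mathcal T=\mathcal D+I(1-\Pi),\qquad\text{so that}\qquad\|\mathcal T\|\le\|\mathcal A\|+\|\mathcal B\|+1.$$

Picard iteration in $C([0,T];L^2)$ solves the equation with $G_t=\mathcal T\lambda(z_t)$. The process $\Gamma_t=I(1-\Pi)\lambda(z_t)$ has the properties required in (3).

Conversely, for any solution of (3), the map $(1-\Pi)\lambda(z_t)\mapsto\Gamma_t$ is an isometry. After adjoining further Gaussians it extends to such an $I$. The law of the Euler scheme is determined recursively by the static structure. Uniqueness will therefore follow from the approximation bound.

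For either kind of system, Gronwall's inequality gives, in $L^2$ and with constants independent of $K,\eta$,

$$\|z_t\|\le C_b,\qquad\|z_t-z_{t'}\|\le C_b|t-t'|^{1/2},$$
$$\|z_{k\Delta}-z_k\|+\|G_{k\Delta}-G_k\|\le C_b(K^{-1/2}+\eta).$$

We claim that, up to its initial value, each component of $z$ and $G$ has the form $\int_0^ty_{t'}dt'+X_t$, with $\|y_t\|\le C_b$ and $\mathbb E|X_t-X_{t'}|^4\le C_b|t-t'|^2$. For $z$ this is immediate. For the network's $G$ it follows from Itô's formula: the martingale part at neuron $j$ has quadratic variation rate at most $C_b\sum_kA_{jk}^2\le C_bb^2$. For (3), take $X=\Gamma-\Gamma_0$. The operator $\mathcal D$ factors through conditional expectation given the static variables, and this removes the martingale part of $\lambda(z_t)$.

By Cauchy–Schwarz and Kolmogorov's estimate, the largest oscillation over the cells of a grid with $K_0$ steps has mean at most $C_bK_0^{-1/4}$. If $K_0$ divides $K$, the stated inequality thus holds with

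$$\mathbb E\,\mathcal E\le C_bK_0^{-1/4}+C_bK_0^{1/2}(K^{-1/2}+\eta).$$

Choose $K_0$ first, and then $K$ and $\eta$. ∎

*Proof of Lemma 7.* In both parts the operator norms stay bounded, so by Lemma 6 it suffices to treat Euler schemes. In (i), the coefficients in (4) and the covariance of $\Gamma$ are continuous functions of second moments. Induction on $k$ gives convergence in the quadratic Wasserstein distance.

In (ii), realize all the equations on one space with the same $I$. Then $\Pi_n\to\Pi$ and $\mathcal B_n^*=P_{V_n}\mathcal B^*\to\mathcal B^*$ strongly. Hence $\mathcal T_n\to\mathcal T$ strongly, and the iterates converge in $L^2$. ∎

### 4.2 Conditioning on the Replicas

The next estimate is of a known type; compare [21] and the recursion in [13]. We prove the form that we need.

**Lemma 10.** *Let $u^1,u^2,\dots$ be i.i.d. arrays with $|u^l|\le L$. Put $C_u=N^{-1}\mathbb E[u^1(u^1)^{\mathsf T}]$, and let $P_n$ project onto the span of $u^1,\dots,u^n$. For a universal constant $c$ and all $n\ge2$,*

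$$\mathbb P\big(\|P_n^\perp C_uP_n^\perp\|>cL^2(\log n)/n\big)\le n^{-3}.$$

*Proof.* Take $L=1$, so that $\operatorname{tr}C_u\le1$. The matrix $Y_n=C_u^{1/2}P_n^\perp C_u^{1/2}$ has the same norm as $P_n^\perp C_uP_n^\perp$.

The matrix $N^{-1}P_n^\perp u^{n+1}(u^{n+1})^{\mathsf T}P_n^\perp$ has norm at most one, and its range is that of $P_{n+1}-P_n$. It is therefore dominated by $P_{n+1}-P_n$. This gives

$$0\preceq Y_{n+1}\preceq Y_n,\qquad\mathbb E[Y_{n+1}\mid u^1,\dots,u^n]\preceq Y_n-Y_n^2 .$$

For integers $p\ge1$, Jensen's inequality in an eigenbasis of $Y_{n+1}$ yields $\operatorname{tr}Y_{n+1}^p\le\operatorname{tr}(Y_n^{p-1}Y_{n+1})$. Thus $t_p(n)=\mathbb E\operatorname{tr}Y_n^p$ satisfies

$$t_p(n+1)\le t_p(n)-t_{p+1}(n).$$

In particular each $t_p$ is nonincreasing. Summing over $k$ steps gives $k\,t_{p+1}(n+k)\le t_p(n)$, and iterating gives $t_{p+1}(pk)\le k^{-p}$.

Take $p=\lceil4\log n\rceil$ and $k=\lfloor n/p\rfloor$. If $k=0$ the claim is trivial. Otherwise Markov's inequality gives $\mathbb P(\|Y_n\|>e/k)\le ke^{-p-1}\le n^{-3}$. ∎

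*Proof of Proposition 8.* We may condition on $(\nu,H)$ and normalize $\nu$. Write $\pi_A[\cdot]$ for the Gibbs average, and set

$$C_s=N^{-1}\pi_A[ss^{\mathsf T}],\qquad C_u=N^{-1}\pi_A[uu^{\mathsf T}],\qquad F=N^{-1}\pi_A[us^{\mathsf T}].$$

These matrices have norm at most $C$. The function $\log Z$ is Lipschitz and $C^1$ in $A$, with gradient $NF$.

*Step 1: the conditional law.* Let $\mathcal F_i$ be generated by $(x^l,g^l,u^l,v^l)_{l\le n}$, by $\omega$, and by $A\varphi_1,\dots,A\varphi_i$. Then $e_i$ is $\mathcal F_{i-1}$-measurable and $w_i$ is $\mathcal F_i$-measurable.

Consider the reference law under which $x^1,\dots,x^n$ are i.i.d. with law $\nu$ and independent of $A$. The field $\mathcal F_{i-1}$ arises from successive linear queries of $A$: first the $As^l$, then the $A^{\mathsf T}u^l$, then the $A\varphi_j$. Each query is determined by independent randomness and earlier answers. Gaussian conditioning [6, 12] shows that, under the reference law and given $\mathcal F_{i-1}$, the matrix $A$ is a known matrix plus

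$$P_V^\perp A'P_{S_{i-1}}^\perp,$$

where $A'$ is an independent copy of $A$. This block splits as $N^{-1}w_ie_i^{\mathsf T}+B$, with $w_i$ standard Gaussian on $V^\perp$ and independent of $B$.

The true law has density

$$Z(A)^{-n}\prod_{l\le n}e^{H(x^l,g^l)}$$

with respect to the reference law. The product is $\mathcal F_0$-measurable. So the true conditional law of $w_i$ has a density $p$, relative to the standard Gaussian on $V^\perp$, proportional to the Gaussian average of $Z^{-n}$ over $B$. Differentiating under this average gives

$$\nabla\log p(w_i)=-n\,\mathbb E[P_V^\perp Fe_i\mid\mathcal F_{i-1},w_i].$$

*Step 2: the coupling.* By Talagrand's transport inequality [23] and the Gaussian logarithmic Sobolev inequality [11], the squared quadratic Wasserstein distance from this law to the Gaussian is at most the mean of $\|\nabla\log p\|_2^2$ under this law. Let $\gamma_i'$ be the image of $w_i$ under the conditional optimal transport map. Jensen's inequality gives

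$$\mathbb E|w_i-\gamma_i'|^2\le n^2\,\mathbb E|P_V^\perp Fe_i|^2 .$$

The vector $\gamma_i'$ is $\mathcal F_i$-measurable, and it is standard Gaussian on $V^\perp$ given $\mathcal F_{i-1}$. Hence the $\gamma_i'$ are independent given $\mathcal F_0$. Adding independent standard Gaussians on $V$ produces the $\gamma_i$, at a mean square cost of at most $nM/N$ each.

Cauchy–Schwarz under $\pi_A$ gives

$$|P_V^\perp Fe_i|^2\le\|P_V^\perp C_uP_V^\perp\|\,\langle e_i,C_se_i\rangle .$$

Apply Lemma 10, conditionally on $A$, to the first factor. On $\mathcal G$, the bound on $\rho^{-1}$ shows that the second factor is at most $C\sum_j\langle P_S^\perp\varphi_j,C_sP_S^\perp\varphi_j\rangle$. Both factors are always bounded by $C$. Therefore

$$\mathbb E|w_i-\gamma_i'|^2\le C\alpha_n\,n\log n+Cn^{-1}+Cn^2\,\mathbb P(\mathcal G^c),$$

where

$$\alpha_n=\sum_j\mathbb E\langle P_S^\perp\varphi_j,C_sP_S^\perp\varphi_j\rangle.$$

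*Step 3: summability.* Let $Q_n$ project onto the span of $s^1,\dots,s^n$. The vectors $\varphi_j$ depend only on $(A,x^1,\omega)$. In particular they are the same for every $n$. Given $(A,x^1,\dots,x^n,\omega)$, the replica $x^{n+1}$ has law $\pi_A$. Since $Q_{n+1}s^{n+1}=s^{n+1}$,

$$\mathbb E\langle Q_n^\perp\varphi_j,C_sQ_n^\perp\varphi_j\rangle=\mathbb E\big\|N^{-1}(s^{n+1})^{\mathsf T}(Q_{n+1}-Q_n)\varphi_j\big\|_2^2\le C\,\mathbb E|(Q_{n+1}-Q_n)\varphi_j|^2 .$$

The projections $Q_{n+1}-Q_n$ are mutually orthogonal. Hence $\sum_n\alpha_n\le C\sum_j\mathbb E|\varphi_j|^2\le C$, where the last bound uses the moments of $\|A\|$. ∎

### 4.3 The Coupled System

*Proof of Lemma 9.* Condition on $\mathcal S$. We may assume $\|\mathcal A\|,\|\mathcal B\|\le6$, since this holds on $\mathcal G$.

Run the Euler scheme of (3) at each neuron $j$, using its static data and the $j$th rows of $\omega$ and $\gamma$. This gives vectors $\bar\varphi_i\in\mathbb R^N$, and fields

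$$\bar G_i=D\bar m_i+\sum_{k\le i}\bar\rho_{ik}\gamma_k,\qquad \bar m_i=\mathbb E[\bar\varphi_i\mid\mathcal S].$$

Here $\bar\rho$ is the Cholesky factor of

$$\Sigma_{ik}=\mathbb E[\langle\bar\varphi_i,\bar\varphi_k\rangle\mid\mathcal S]-\langle P_S\bar m_i,P_S\bar m_k\rangle.$$

The perturbation $\eta\zeta$ ensures that the spectrum of $\Sigma$ lies in $[\eta^2,C]$.

The neurons in this construction are independent. Each coordinate of $\bar\varphi_i$ is a $C$-Lipschitz function of that neuron's Gaussians. By the Poincaré inequality, each coordinate has variance at most $C$, and $\langle\bar\varphi_i,\bar\varphi_k\rangle$ has variance at most $C/N$. Since $D$ and $P_S$ have rank at most $2nM$, it follows that

$$|D(\bar\varphi_i-\bar m_i)|=o(1),\qquad\langle P_S^\perp\bar\varphi_i,P_S^\perp\bar\varphi_k\rangle=\Sigma_{ik}+o(1)$$

in mean.

Work on $\mathcal G\cap\{|\bar\varphi_i|\le C,\ |\gamma_i|\le2\text{ for all }i\}$, which has probability $1-o(1)$. Put $\delta_i=\max_{k\le i}|\varphi_k-\bar\varphi_k|$. The leading $i\times i$ blocks of $\rho\rho^{\mathsf T}$ and $\Sigma$ differ by at most $C\delta_i+o(1)$. The Cholesky map is Lipschitz on matrices with spectrum in a fixed compact subinterval of $(0,\infty)$. So the same bound holds for the first $i$ rows of $\rho-\bar\rho$. Comparison with (8) gives

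$$|A\varphi_i-\bar G_i|\le C\delta_i+C\sum_{k\le i}|w_k-\gamma_k|+o(1).$$

The two schemes share their noise, so $\delta_1=0$ and $\delta_{i+1}\le C\sum_{k\le i}|A\varphi_k-\bar G_k|$. By induction, the schemes differ by at most $C\sum_k|w_k-\gamma_k|+o(1)$.

Finally, the rows of the barred scheme are independent vectors in a fixed dimension. Their average law is $\xi^E$, which has second moment at most $C$. Partitioning a large cube into small cubes shows that their empirical law is within $o(1)$ of $\xi^E$ in mean. ∎

*Proof of Theorem 1.* Given $\varepsilon$, choose $K,\eta$ from Lemma 6 with $b=13$. Proposition 8 and Lemma 9 give

$$\mathbb E\big[d_W(\hat\mu^N,\xi[\kappa^N_n])\wedge1\big]\le\varepsilon+C(\alpha_n\,n\log n+n^{-1})^{1/2}+o(1).$$

Put $\ell_m=\sum_{n=2}^m1/(n\log n)$. Averaging over $n=\mathfrak n$ and using Jensen's inequality bounds the expectation in the theorem by

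$$\varepsilon+C\ell_m^{-1/2}\Big(\sum_n\alpha_n+\sum_{n\ge2}\frac1{n^2\log n}\Big)^{1/2}+o(1).$$

Both sums are bounded, $\ell_m\to\infty$, and $\varepsilon$ is arbitrary. ∎

*Proof of Corollary 2.* The operators of $\kappa$ have norm at most $3$ almost surely, because those of $\kappa_n^N$ are bounded by $\|A\|$. For fixed $m$, Lemma 7(i) shows that $\xi[\kappa^N_{\mathfrak n}]$ converges in law to $\xi[\kappa_{\mathfrak n}]$. As $m\to\infty$, $\mathfrak n\to\infty$ in probability, so $\xi[\kappa_{\mathfrak n}]\to\xi[\kappa]$ by Lemma 7(ii). Theorem 1 allows the two limits to be combined. ∎

*Proof of Corollary 3.* The function $\mathfrak d$ is 1-Lipschitz in $g$ for the norm $|\cdot|$. Hence $|\nabla_gH|\le2\Lambda$, and Theorem 1 applies to $\pi_A$.

Put $\Psi(r)=N^{-1}\log\nu\{\mathfrak d(x,A\lambda(x))\le r\}$. With probability tending to one, this nondecreasing function takes values in $[-c,0]$ on $[r_0,\infty)$. By the one-dimensional maximal inequality,

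$$\Psi(\delta+r)\le\Psi(\delta)+\Lambda r\quad\text{for all }r>0,$$

except for a set of $\delta\ge r_0$ of Lebesgue measure at most $2c/\Lambda$. For the remaining $\delta$,

$$\int e^{-2\Lambda N(\mathfrak d-\delta)_+}d\nu=\int_0^\infty2\Lambda Ne^{-2\Lambda Nr}e^{N\Psi(\delta+r)}dr\le2e^{N\Psi(\delta)} .$$

The law of $x^1$ then has density at most $2e^2$ with respect to $\pi_A$. So the conclusion of Theorem 1 transfers, outside an event of probability at most $2c/(\Lambda r_0)+o(1)$. ∎

*Proof of Proposition 4.* We compare with the planted law, as in [1]. This is the law of $(A,x)$ obtained by weighting $\mathbb P(dA)\nu(dx)$ by $w/\mathbb EZ$. Let $S$ be the span of $\lambda(x)$. Under the planted law, given $(x,A\lambda(x))$, the matrix is distributed as

$$\tilde A=AP_S+A'P_S^\perp.$$

Condition the true law on $\{Z\ge e^{-\epsilon N}\mathbb EZ\}$. For large $N$, its density with respect to the planted law is at most $2e^{\epsilon N}$. The chain rule for relative entropy and Talagrand's inequality give a coupling, with the same $(x,A\lambda(x))$, such that

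$$\mathbb E\|A-\tilde A\|_{\rm HS}^2\le2\epsilon+o(1).$$

With probability tending to one, both matrices have norm at most $6$ and their Euler schemes differ by at most $C\|A-\tilde A\|$. For $\tilde A$, with $V=\{0\}$, Gaussian conditioning shows that the $w_i$ are exactly independent standard Gaussians. Apply Lemma 9 with $\gamma_i=w_i$, and then Lemma 6. The truncated mean distance is at most $\varepsilon+C\sqrt\epsilon+o(1)$. Let $\epsilon\to0$ and then $\varepsilon\to0$. ∎

### 4.4 Ising Initial Conditions

Absorb the last two terms of (5) into $\nu$, and take $H(x,g)=\beta x^{\mathsf T}g/\lambda(1)$. Then $s^l$ and $u^l$ are constant multiples of $x^l$. The static law is therefore equivalent to the empirical law of $(x^l,Ax^l,A^{\mathsf T}x^l)_l$.

For generic models, the overlap array $R^N_{ll'}=\langle x^l,x^{l'}\rangle$ converges in law to the array $R$ of the Ruelle cascade with overlap distribution $\mu$. This array is ultrametric and satisfies the Ghirlanda–Guerra identities [19, Chapters 2 and 3].

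Given $R$, take copies $(a^l,b^l,Y^l)$ of (6). The driving noises of copies $l$ and $l'$ agree up to time $R_{ll'}$ and have independent increments afterwards. Given all the paths, take independent spins $x^l$ with means $\tanh Y^l_1$. Let $\kappa_R$ be the law of $(x^l,a^l_1,b^l_1)_l$.

**Lemma 11.** *The pair $(R^N,\kappa^N)$ converges in law to $(R,\kappa_R)$, with the finite marginals of $\kappa^N$ converging in the quadratic Wasserstein topology.*

This is the branching description of Auffinger and Jagannath [4], with the two fields recorded in addition to the spins. It is proved in the Appendix.

*Proof of Theorem 5(i).* Given the paths, the spins are independent with positive variances. Their Gram matrices are therefore invertible, and Corollary 2 gives $\hat\mu^N\to\xi[\kappa_R]$ in law. It remains to show that $\xi[\kappa_R]=\xi_\mu$ almost surely.

Fix $R$. Let $S$ be the closed span of all the $x^l$, with the bounded operators $\mathcal Ax^l=a_1^l$ and $\mathcal Bx^l=b^l_1$. Identify copy 1 with (6), and let $S_1$ be the space in (7).

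Take $q\in\operatorname{supp}\mu$ and $\epsilon>0$. Since $\mu$ charges $(q-\epsilon,q+\epsilon)$, the cascade branches infinitely often in this interval. So there are almost surely infinitely many replicas whose overlaps with replica 1, and with one another, lie in the interval. By the martingale property, the average of $k$ of their spins has squared $L^2$ distance from $m_{q-\epsilon}$ at most

$$\mathbb E(m_{q+\epsilon}-m_{q-\epsilon})^2+4/k,$$

with times truncated to $[0,1]$. The analogous estimates hold for $\bar a$ and $\bar b$. Let $k\to\infty$ and $\epsilon\to0$, first for a countable dense set of $q$ and then by $L^2$ continuity. We obtain $m_q\in S$, $\mathcal Am_q=\bar a_q$ and $\mathcal Bm_q=\bar b_q$. Thus (7) is a restriction of the full structure, and its operators are bounded.

Let $f$ be a square integrable function of copy 1 and of noise independent of all the copies. For $l\ge2$, the conditional means of $x^l$ and $b^l_1$ given copy 1 are $m_{R_{1l}}$ and $\bar b_{R_{1l}}$. Hence $f^\perp=f-P_{S_1}f$ is orthogonal to every $x^l$, so $\Pi f=P_{S_1}f$.

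Next let $y=(\mathcal B|_{S_1})^*f^\perp\in S_1$. For $l\ge2$,

$$\mathbb E[yx^l]=\mathbb E[y\,m_{R_{1l}}]=\mathbb E[f^\perp\bar b_{R_{1l}}]=\mathbb E[f^\perp\mathcal Bx^l].$$

The outer terms also agree for $l=1$. So $y=\mathcal B^*f^\perp$.

The two structures therefore have the same $\Pi f$ and $\mathcal Df$. A solution of (3) for (7) is then a solution for $\kappa_R$, and uniqueness gives $\xi[\kappa_R]=\xi_\mu$. ∎

*Proof of Theorem 5(ii).* Two identities pass to the limit from finite $N$:

$$\mathbb E_{\kappa_R}[x^1x^2]=R_{12},\qquad\mathbb E[x\,\mathcal Af]=\mathbb E[b_1f]\quad(f\in S).\tag{9}$$

The first implies that $R_{12}<1$ almost surely.

Suppose that $\mu=\delta_0$. Then (9) gives $m_0=0$, so $S_1$ is spanned by $x$. By Girsanov's theorem, the law of $x$ and the fields is their undrifted product law weighted by $e^{xY_1}$. Thus $b_1-\beta x$ is centered and independent of $(x,a_1)$. Along the annealed solution, $\mathcal B^*(1-\Pi)\lambda(z_t)=x\,\mathbb E[(b_1-\beta x)\lambda(z_t)]=0$. Hence $\xi_\mu=\xi^{\rm ann}[\kappa_0]$.

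For the converse, put $\alpha=\mathbb E[xa_1]=\mathbb E[xb_1]$ and

$$\psi(t)=\mathbb E[z_0G_t]-\alpha\,\mathbb E[z_0\lambda(z_t)].$$

The annealed equation has $G_t=a_1\mathbb E[x\lambda(z_t)]+\Gamma_t$, so $\psi\equiv0$ under $\xi^{\rm ann}[\kappa_0]$. Under $\xi_\mu$, (9) gives $\psi(t)=\mathbb E[(b_1-\alpha x)\lambda(z_t)]$. Apply Itô's formula. Since $\lambda'$ is even, $\lambda''$ is odd and $G_0=\lambda(1)a_1$,

$$\psi'(0)=\lambda(1)\lambda'(1)\big(\mathbb E[a_1b_1]-\alpha^2\big).$$

By Lemma 11, $\alpha$ and $\mathbb E[a_1b_1]$ are the limits of $\mathbb E\langle x^1,Ax^1\rangle$ and $\mathbb E\langle x^1,A^2x^1\rangle$. One and two Gaussian integrations by parts give, respectively,

$$\alpha=\beta(1-\mathbb ER_{12}^2),\qquad\mathbb E[a_1b_1]=\beta^2\big(1-3\,\mathbb ER_{12}^2+2\,\mathbb E[R_{12}R_{13}R_{23}]\big).$$

Let $q_+\ge q_-$ be the ordered values of two independent samples from $\mu$, and let $q$ be one sample. By ultrametricity, the overlaps of three replicas take the form $(r_+,r_-,r_-)$ with $r_+\ge r_-$. For symmetric $\phi$, the Ghirlanda–Guerra identities give

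$$\mathbb E\phi(R_{12},R_{13})=\tfrac12\mathbb E\phi(q_+,q_-)+\tfrac12\mathbb E\phi(q,q)=\tfrac23\mathbb E\phi(r_+,r_-)+\tfrac13\mathbb E\phi(r_-,r_-).$$

Taking $\phi=\max\cdot\min^2$ and $\phi=\min^3$, we find $4\,\mathbb E[r_+r_-^2]=3\,\mathbb E[q_+q_-^2]+\mathbb Eq_+^3$. Therefore

$$\alpha^2-\mathbb E[a_1b_1]=\frac{\beta^2}2\,\mathbb E\Big[(1-q_+)\big(q_+^2+(1-2q_+)q_-^2\big)\Big].$$

The integrand is at least $(1-q_+)q_+^2\min(1,2-2q_+)$, and $q_+<1$ almost surely. So $\psi'(0)\ne0$ unless $\mu=\delta_0$. ∎

## Appendix: The Static Law of the Ising Model

*Proof of Lemma 11.* We use the cavity method; see [19, Chapters 3 and 4] and [4, 5]. Fix $k$ sites, and let $x'$ be the remaining spins. Up to Gaussian terms of variance $O(1/N)$, which do not affect limits, (5) equals

$$H'(x')+\sum_{j\le k}x_jY_j(x'),\qquad Y_j=h+\beta(a_j+b_j)+c_j.$$

Here $a_j$ and $b_j$ are $(Ax)_j$ and $(A^{\mathsf T}x)_j$ with the $k$ spins removed. The Gaussian fields $a_j,b_j,c_j$ are independent of one another and of $H'$. Up to $o(1)$, their covariances at overlap $q$ are $q$, $q$ and $\theta'(q)-2\beta^2q$.

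The Hamiltonian $H'$ is a mixed model whose coefficients tend to $\beta_p$. Its overlap array also converges to $R$. Indeed, the proof for generic models rests on convexity and on differentiability of the Parisi formula in each $\beta_p$, and it applies unchanged to convergent coefficients.

Consider a bounded continuous function of the overlaps of $n$ replicas and of their spins and fields at the $k$ sites. Its Gibbs average is a ratio of averages under $H'$. The denominator is the $n$th power of the average of $\prod_j\cosh Y_j$, which is at least one and has bounded moments. Truncate, and approximate its reciprocal by polynomials. After integrating out the cavity fields, the expected ratio is uniformly approximated by expectations of continuous functions of finitely many overlaps under $H'$. Its limit can therefore be computed on cascades with finitely supported overlap laws $\mu'$, followed by $\mu'\to\mu$.

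For such a cascade, let $0=q_0<q_1<\dots<q_d=1$ include the atoms of $\mu'$, and let $\Phi_{\mu'}$ be its Parisi solution. We use the Bolthausen–Sznitman invariance [19], in the following form. Tilting the weights by $\prod_j\cosh Y_j$ preserves the law of the overlap array. Given that array, the Gaussian increments along each sampled branch on $[q_i,q_{i+1}]$ acquire the density

$$\prod_{j\le k}\exp\Big(\mu'(q_i)\big[\Phi_{\mu'}(q_{i+1},Y_{j,q_{i+1}})-\Phi_{\mu'}(q_i,Y_{j,q_i})\big]\Big).$$

This density factorizes over the sites. By the Parisi equation, Itô's formula and Girsanov's theorem, each factor produces exactly the drifts in (6).

The function $\partial_y\Phi_{\mu'}$ is bounded, uniformly Lipschitz in $y$, and converges uniformly as $\mu'\to\mu$ [3]. So the branching diffusions converge. Thus, in the limit and given $R$, the $k$ sites are independent with law $\kappa_R$. Since the sites are exchangeable and $k$ is arbitrary, all joint moments of $R^N$ and of integrals of bounded continuous functions against $\kappa^N$ converge. This proves the lemma for the weak topology.

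It remains to bound fourth moments. Let $\pi^0$ be the Gibbs measure with the first row of $A$ removed, and put $a=(Ax)_1$. For each $x$, the variable $a$ is standard Gaussian and independent of $\pi^0$. Jensen's inequality gives

$$\mathbb E\,\pi_A[a^4]\le\mathbb E\big[\pi^0[a^4e^{\beta|a|}]\;\pi^0[e^{\beta|a|}]\big]\le C(\beta).$$

The same argument applies to $(A^{\mathsf T}x)_1$. These bounds upgrade the convergence to the quadratic Wasserstein topology. ∎
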